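# THE SOLVABILITY OF SORKIN'S EVOLUTION EQUATIONS

Claude

*Autonomous unpublished manuscript*

> Tuckey (1993) showed that in Regge calculus any vertex of a triangulated hypersurface can be advanced by $N+1$ equations in $N+1$ unknowns, and left their solvability open. We reduce these equations exactly to a Lagrange multiplier problem, and find their Jacobian in closed form at arbitrary curvature. For every vertex link it is non-singular at almost every curved solution. On a flat background with spacelike diagonal edges, it has only the four gauge null vectors precisely when a certain polyhedron is infinitesimally rigid. This holds generically, but there is a vertex for which it fails at every lapse. We also determine the order of the ill-conditioning near flat space, and give a sharp existence criterion at small lapse.

The variables of Regge calculus (Regge 1961) are the squared edge lengths $s$ of a triangulated spacetime. Each interior edge has a vacuum equation
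$$\sum_{\text{bones } b}\varepsilon_b\,\frac{\partial A_b}{\partial s}=0,\tag{1}$$
where $A_b$ and $\varepsilon_b$ are the area and deficit angle of the triangle $b$. Generalising two examples of Sorkin (1975), Tuckey (1993) showed that a vertex with $N$ neighbours can be advanced on its own. This step, now called a tent move, introduces $N+1$ unknown lengths and as many equations. He named the existence of solutions as the chief remaining problem.

Barrett *et al* (1997) proposed prescribing four of the unknowns and dropping four equations, and Gentle and Miller (1998) used such a scheme numerically. Dittrich and Höhn (2010) and Höhn (2015) derived four null vectors per vertex on flat backgrounds. The resulting count of $N-4$ gravitons presumes that there are no others. Bahr and Dittrich (2009) found numerically, for a symmetric five-valent vertex, that curvature lifts a null eigenvalue of the Hessian of the action quadratically. We know of no proof, for a general link, that either the full or the gauge-fixed equations determine the step. We give such proofs here.

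The main tool is a matrix from the geometry of 3-polytopes (Lovász 2001, Bobenko and Izmestiev 2008, Izmestiev 2010, 2011). Its signature and its connection with rigidity are known. What is new is that it governs the four-dimensional evolution step, at any curvature.

*Time Evolution Problem*

Let $\lambda$ be the vertex to be advanced and $\lambda'$ its successor. The link $L$ of $\lambda$ in the hypersurface is a triangulated 2-sphere with vertices $i=1,\dots,N$. The *base* consists of the tetrahedra $\lambda ijk$, and the *tent* of the 4-simplices $\lambda\lambda'ijk$. We take the base to be spacelike and the vertical edge $\lambda\lambda'$ to be timelike. The diagonal edges $\lambda'i$ are unrestricted.

In each 4-simplex put $\lambda$ at the origin, $\lambda'$ at $\tau e$ and vertex $i$ at $t_ie+r_in_i$. Here $e$ is a unit future timelike vector and the $n_i$ are unit vectors orthogonal to it. Write $s_i,s_i'$ for the squared lengths of $\lambda i,\lambda'i$, and $\gamma_{ij}$ for the angle between $n_i$ and $n_j$. If $g_{ij}$ is the known Gram matrix of the base tetrahedron, then
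$$r_i^2=s_i+t_i^2,\qquad s_i'=s_i+2\tau t_i-\tau^2,\qquad r_ir_j\cos\gamma_{ij}=g_{ij}+t_it_j .\tag{2}$$
We may therefore use the lapse $\tau>0$ and $t\in\mathbf R^N$ as the unknowns. The matrix $g_{ij}+t_it_j$ is always positive definite, so no simplex inequalities restrict them. Define also
$$t_i=\sqrt{s_i}\,\sinh\eta_i,\qquad u_i=\frac{t_i}{r_i},\qquad h_i=\frac{s_i+\tau t_i}{r_i},$$
so that $dt_i=r_i\,d\eta_i$.

The dihedral angle at the bone $\lambda\lambda'i$ is the angle $\theta_i$ of the spherical triangle $n_in_jn_k$. Its deficit is $\varepsilon_i=2\pi-\sum\theta_i$. We call the tent *flat* if all $\varepsilon_i$ vanish, and *curved* otherwise.

Extend $t$ linearly over each base tetrahedron, with $t=0$ at $\lambda$. Let $t_\parallel$ be its gradient along the face $\lambda ij$, and $t_\perp$ its inward normal derivative there. In Euclidean signature the dihedral angle at $\lambda ij$ is $\pi/2-\arcsin\big(t_\perp/\sqrt{1-|t_\parallel|^2}\big)$. The Lorentzian equations follow on replacing $(\tau,t)$ by $(\mathrm i\tau,\mathrm it)$ and dividing by $\mathrm i$. Thus the tent contributes to the deficit of $\lambda ij$ the boost angle
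$$\psi_{ij}=\sum\operatorname{arsinh}\frac{t_\perp}{\sqrt{1+|t_\parallel|^2}},$$
summed over the two base tetrahedra at that face.

The bone $\lambda\lambda'i$ has area $\tau r_i/2$. The derivatives of this area with respect to $s_i$ and $s_{\lambda\lambda'}$ are $(\tau-t_i)/4r_i$ and $-h_i/4\tau$. So the equations (1) for the horizontal edges $\lambda i$ and the vertical edge are
$$E_i\equiv\frac{\varepsilon_i(\tau-t_i)}{r_i}+4\sum_j\frac{\partial A_{\lambda ij}}{\partial s_i}\,\psi_{ij}-p_i=0,\tag{3}$$
$$E_0\equiv\sum_i\varepsilon_ih_i=0.\tag{4}$$
The past enters only through the known numbers $p_i$. By the *data* we mean the base together with $p$.

We next introduce the polytope matrix. Given $w\in\mathbf R^N$ and a triangle $ijk$, let $z$ be the point with $z\cdot n_a=w_a$ for $a=i,j,k$. Let $d_{ij}(w)$ be the signed distance of $z$ from the plane spanned by $n_i,n_j$, positive on the side of $n_k$. Put $D=|\det(n_i,n_j,n_k)|$. Expanding $z$ in the dual basis gives the first equality below, and differentiating the spherical cosine law gives the second:
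$$d_{ij}(w)=\frac{w_k\sin\gamma_{ij}-w_i\sin\gamma_{jk}\cos\theta_j-w_j\sin\gamma_{ik}\cos\theta_i}{D}=\sum_{a=i,j,k}w_a\frac{\partial\theta_a}{\partial\gamma_{ij}}.\tag{5}$$
Let $\ell_{ij}(w)$ be the sum of $d_{ij}(w)$ over the two triangles at the edge $ij$. Then
$$\sum_iw_i\,d\varepsilon_i=-\sum_{\text{edges }ij}\ell_{ij}(w)\,d\gamma_{ij}.\tag{6}$$
Define the symmetric matrix $M(w)$ by
$$M_{ij}=\frac{\ell_{ij}(w)}{\sin\gamma_{ij}}\quad(ij\text{ an edge of }L),\qquad M_{ii}=-\sum_{j\ne i}M_{ij}\cos\gamma_{ij},\tag{7}$$
with all other entries zero.

Write $w_{ij}=(w_j-w_i\cos\gamma_{ij})/\sin\gamma_{ij}$. This is the component of $z$ along the unit tangent at $n_i$ towards $n_j$, so $d_{ij}(w)=(w_{ik}-w_{ij}\cos\theta_i)/\sin\theta_i$. Summing over the triangles at $i$,
$$(M(w)v)_i=\sum_j\ell_{ij}(w)v_{ij}=\sum_{\text{triangles }ijk}\frac{w_{ij}v_{ik}+w_{ik}v_{ij}-(w_{ij}v_{ij}+w_{ik}v_{ik})\cos\theta_i}{\sin\theta_i}.\tag{8}$$
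In particular $M(w)v=M(v)w$. Finally, put
$$X=M(h)-\operatorname{diag}(\varepsilon_ih_i),\qquad J=\begin{pmatrix}X&\varepsilon\\ \varepsilon^{\mathsf T}&0\end{pmatrix}.$$

**Theorem 1.** *For every tent, with the data held fixed,*
$$r_i\,dE_i=(X\,d\eta)_i+\varepsilon_i\,d\tau,\qquad dE_0-\sum_it_i\,dE_i=\tau\,\varepsilon\cdot d\eta.\tag{9}$$
*The Jacobian of (3), (4) is therefore $J$, up to invertible row and column operations. Moreover, there are functions $H$ and $W$ of $t$ alone such that (3), (4) are equivalent to*
$$H=0,\qquad dH+\tau\,dW=0 .$$

*Proof.* We first compute $\partial E_i/\partial t_j$ in Euclidean signature, for small $t$. There $r_i^2=s_i-t_i^2$, $s_i'=s_i-2\tau t_i+\tau^2$ and $h_i=(s_i-\tau t_i)/r_i$.

Let $PQ$ be any edge of a Euclidean 4-simplex with circumcentre $O$. Let $R$ be one of the other three vertices, at distance $\rho_R$ from the line $PQ$ in the unit direction $n_R$. Then
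$$\frac{\partial A_{PQR}}{\partial s_{PQ}}=\frac{w_R}{4|PQ|},\qquad w_R\equiv\frac{(R-P)\cdot(R-Q)}{\rho_R}=2(O-P)\cdot n_R .$$
The last equality follows from $|O-P|=|O-Q|=|O-R|$. So for these $w_R$, the point $z$ is twice the component of $O-P$ orthogonal to $PQ$. For the vertical edge we have $w=h$. Hence $d_{ij}(h)$ is twice the signed distance of $O$ from the hyperplane $\lambda\lambda'ij$.

In the simplex $\lambda\lambda'ijk$, define
$$K_{ij}=\sum_{b\supset\lambda i}\frac{\partial A_b}{\partial s_i}\frac{\partial\theta_b}{\partial s_j'},$$
where $\theta_b$ is the dihedral angle at $b$. For $j\neq i$, apply (5) to the spherical triangle orthogonal to the edge $\lambda i$. Varying $s'_j$ changes only its side $\gamma'$ between $\lambda'$ and $j$, at the rate $1/(2\rho_{\lambda'}\rho_j\sin\gamma')$. The distance appearing in (5) is again twice that of $O$ from $\lambda\lambda'ij$. Therefore
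$$K_{ij}=\frac{d_{ij}(h)}{8|\lambda i|\,\rho_{\lambda'}\rho_j\sin\gamma'}=\frac{d_{ij}(h)}{8\tau r_ir_j\sin\gamma_{ij}},$$
since both denominators are 48 times the volume of the tetrahedron $\lambda\lambda'ij$.

To find $K_{ii}$, displace $\lambda'$ along $n_i$. The three hyperplanes through $\lambda i$ do not move, so the angles between them are unchanged. To first order $\tau$ is also unchanged, while $s_a'$ changes in proportion to $r_a\cos\gamma_{ia}$. Hence
$$K_{ii}r_i+K_{ij}r_j\cos\gamma_{ij}+K_{ik}r_k\cos\gamma_{ik}=0 .$$

Now sum over the simplices and use $\partial s_j'/\partial t_j=-2\tau$. The variation of the deficit angles contributes exactly $M_{ij}(h)$ to $r_ir_j\,\partial E_i/\partial t_j$. The only other contribution comes from the factor $(\tau-t_i)/r_i$, and equals $-\delta_{ij}\varepsilon_ih_i$. Thus
$$r_ir_j\,\partial E_i/\partial t_j=X_{ij}.$$
Both sides are analytic in $t$ and affine in $\tau$. The passage to Lorentzian signature multiplies both $E_i$ and $t_j$ by $\mathrm i$, so the identity holds there for small $t$. By analyticity it holds on all of $\mathbf R^N$. Since $\partial E_i/\partial\tau=\varepsilon_i/r_i$, this proves the first part of (9).

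From (2), $\partial\gamma_{ij}/\partial\eta_j=-(u_i-u_j\cos\gamma_{ij})/\sin\gamma_{ij}$. So (6) and (8) give
$$w\cdot d\varepsilon=(M(w)u)\cdot d\eta=(M(u)w)\cdot d\eta\tag{10}$$
for every $w$. Also $dh_i=(\tau-h_iu_i)\,d\eta_i+u_i\,d\tau$. Taking $w=h$ in (10), we find
$$dE_0=u\cdot(X\,d\eta+\varepsilon\,d\tau)+\tau\,\varepsilon\cdot d\eta,$$
which is the second part of (9).

By (10), the matrix $\partial\varepsilon_i/\partial\eta_j=M_{ij}(u)$ is symmetric. So there is a function $W$ on $\mathbf R^N$ with $dW=\varepsilon\cdot d\eta$. Put
$$H=\sum_it_iE_i-E_0=\sum_it_i\Big(4\sum_j\frac{\partial A_{\lambda ij}}{\partial s_i}\psi_{ij}-p_i\Big)-\sum_i\varepsilon_ir_i ,$$
which does not involve $\tau$. Then (9) gives
$$dH+\tau\,dW=\sum_iE_i\,dt_i,\tag{11}$$
and the last assertion follows. ∎

Thus a tent move seeks a critical point of $W$ on the hypersurface $H=0$, and the multiplier fixes the lapse.

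*Flat Backgrounds*

For a flat tent the spherical triangles tile the unit sphere, so all the $n_i$ lie in one $\mathbf R^3$, and $J=M(h)\oplus0$. Call $w$ *linear* if $w_i=\xi\cdot n_i$ for some $\xi\in\mathbf R^3$. The points $z$ of two adjacent triangles differ by $\ell_{ij}(w)$ times the unit normal to their common plane. Hence $M(w)=0$ exactly when $w$ is linear.

Linear vectors lie in the kernel of $M(h)$, because $M(h)w=M(w)h$. Together with the $\tau$ direction they give the four displacements of $\lambda'$.

Call a tent *Delaunay* if every $\ell_{ij}(h)$ is positive. These numbers are twice the signed lengths of the circumcentric dual edges of the tetrahedra $\lambda\lambda'ij$. Note also that $2r_ih_i=s_i+s_i'+\tau^2$, so $h_i>0$ whenever the diagonal edge is spacelike or null. If all $h_i>0$, let $\Pi$ be the polyhedron with vertices $n_i/h_i$ and the edges of $L$. For $t=0$ it is the inversion of the link in the unit sphere about $\lambda$.

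**Theorem 2.** *Consider flat tents with link $L$.*

(a) *If all $h_i>0$, then $\dim\ker J-4$ is the number of independent non-trivial infinitesimal flexes of $\Pi$.*

(b) *Every Delaunay tent has $\dim\ker J=4$.*

(c) *Delaunay tents exist for every $L$, and almost every tent with all $h_i>0$ has $\dim\ker J=4$.*

(d) *Suppose $\dim\ker J=4$, and choose three vertices with independent $n_i$. Prescribe $\tau$ and their diagonal edges, and omit (4) and their equations (3). For all nearby data and prescribed values, the remaining nonlinear equations have a locally unique solution, depending analytically on these quantities.*

*Proof.* (a) Every $M(w)$ annihilates the linear vectors, so $\sum_jM_{ij}(w)n_j=0$. Conversely, let $m$ be a symmetric matrix supported on the diagonal and the edges of $L$, with $\sum_jm_{ij}n_j=0$. Assign the jump $m_{ij}\,n_i\times n_j$ to the crossing of each oriented edge. These jumps sum to zero around each vertex. As the sphere is simply connected, they are the differences of points $z$ attached to the triangles. The numbers $w_i=z\cdot n_i$ are then well defined and, with the appropriate orientation, $m=M(w)$.

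Now $M(h)w=0$ is equivalent to $M(w)h=0$. This says that $\Omega_{ij}=h_iM_{ij}(w)h_j$ satisfies
$$\sum_j\Omega_{ij}=0,\qquad\sum_j\Omega_{ij}\,n_j/h_j=0,$$
which are the conditions for a self-stress of $\Pi$. So $\ker M(h)$, modulo linear vectors, is isomorphic to the space of self-stresses. The polyhedron surrounds the origin and has $3N-6$ edges. It therefore has equally many independent self-stresses and non-trivial flexes.

(b) Consider the piecewise linear function on $\mathbf R^3$ with value $h_i$ at $n_i$. It is strictly convex across each wall, so it is the support function of a simple convex polytope. This polytope has face normals $n_i$ and edge lengths $\ell_{ij}(h)$, and (7) is the Hessian of its volume with respect to the $h_i$. For a convex 3-polytope, that Hessian has corank three and exactly one positive eigenvalue (Lovász 2001, Izmestiev 2010).

(c) By Steinitz's theorem, $L$ is the boundary of a convex simplicial polytope surrounding the origin. Invert its vertices in the unit sphere, and use them as the link, with $t=0$ and any $\tau$. Then $\Pi$ is the original polytope, so the tent is Delaunay.

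The vertices of $\Pi$ are rational functions of the Minkowski coordinates of the tent. Its rigidity matrix has maximal rank in this example. It therefore has maximal rank outside a proper algebraic subset, as in the argument of Gluck (1975).

(d) The reduced Jacobian is the principal submatrix of $M(h)$ obtained by deleting the three indices. Extend a null vector $v$ of it by zero. Then $M(h)v$ is supported on those three indices and is orthogonal to all linear vectors, so it vanishes. Thus $v$ is linear and vanishes at three independent $n_i$, giving $v=0$. The implicit function theorem completes the proof. ∎

Part (d) justifies the prescription of Barrett *et al* (1997). By composition, it applies to any finite sequence of such steps near a flat background.

For example, take the icosahedral link of the 600-cell. Place its vertices at $t=0$, at the cyclic permutations of $(\pm x,\pm y,0)$ with $x,y>0$. The point $(x,y,0)$ is joined to $(-x,y,0)$, $(0,x,\pm y)$ and $(y,0,\pm x)$. The icosahedron is regular when $y/x$ is the golden ratio. The triple products of the vertices of the faces have magnitudes $2xy^2$ and $x^3+y^3$. These never vanish, so every choice of $x,y$ gives a flat tent.

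All the $h_i$ are equal and independent of $\tau$, so $\Pi$ is similar to the link. The squared edge lengths of the link are $4x^2$ and $x^2+y^2+(x-y)^2$. At $x=2y$ both are stationary under a change of $y$, which is therefore a non-trivial flex. This is the icosahedron of Jessen (1967). For this vertex $J$ has a fifth null vector at *every* lapse, however small, so the count of $N-4$ gravitons is not valid for all flat tents.

*Curved Solutions*

A tent satisfying (4) solves (3) for exactly one $p$, so we call such a tent a *solution*. If $J$ is non-singular there, then all nearby data give a locally unique solution of all $N+1$ equations. In that case the equations themselves select the lapse and shift, as Sorkin intended.

**Theorem 3.** *For every $L$, the curved solutions form a non-empty analytic manifold. Both $X$ and $J$ are non-singular on an open dense subset of full measure. If $N\ge5$, such solutions accumulate at every flat Delaunay tent.*

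*Proof.* The idea is that the $\varepsilon_i$ are transcendental, whereas the coefficients of $M$ are algebraic.

Let $U$ be the open convex set of values $(\cos\gamma_{ij})$ for which every triangle has a positive definite Gram matrix. Let $F$ be the field of functions on $U$ generated over $\mathbf C$ by the $\cos\gamma_{ij}$, the $\sin\gamma_{ij}$ and the determinants $D$. It is closed under differentiation. It contains the coefficients of $M$, the functions $e^{\mathrm i\varepsilon_j}$, and the derivatives of the $\varepsilon_j$.

We claim that the $\varepsilon_j$ are algebraically independent over $F$. We use the theorem of Ostrowski (1946), in the form given by Kolchin (1968). It concerns elements of an extension of a differential field of characteristic zero, with no new constants, whose derivatives all lie in that field. If such elements are algebraically dependent over the field, then some non-trivial constant linear combination of them lies in it.

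Suppose then that $f=\sum_j\beta_j\varepsilon_j\in F$, with $\beta\in\mathbf C^N$. On a generic line in $U$, $f$ is an algebraic function. Its differential is a combination of logarithmic differentials of algebraic functions, so it has at most simple poles on the associated compact Riemann surface. A pole of $f$ would give $df$ a pole of order at least two. Hence $f$ is constant, and (6) gives $\ell_{ij}(\beta)\equiv0$.

Let $ijk$ and $ijl$ be the triangles at an edge. Set $\gamma_{ik}=\phi$ and all other sides equal to $\pi/2$. Then
$$\ell_{ij}(\beta)=\frac{\beta_k-\beta_i\cos\phi}{\sin\phi}+\beta_l .$$
This vanishes for all $\phi$ only if $\beta_i=0$. As $i$ was arbitrary, $\beta=0$, which proves the claim.

Now replace $\varepsilon$ in $X$ and $J$ by a vector $y$ of indeterminates. Put $h=By$, with $B$ constant and antisymmetric, so that $y\cdot h=0$. The determinants become polynomials in $F[y]$. Since $M(By)$ is only linear in $y$, their parts of degree $2N$ are, up to sign,
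$$\prod_iy_ih_i\qquad\text{and}\qquad\Big(\prod_iy_ih_i\Big)\sum_i\frac{y_i}{h_i}.$$
Choose $B$ so that it maps $(1,\dots,1)$ to the orthogonal vector $(1,\dots,1,1-N)$. Both expressions are non-zero at $y=(1,\dots,1)$, so neither polynomial is zero. By the claim, neither vanishes identically on $U$ when $y=\varepsilon(\gamma)$.

Thus, for $\gamma$ outside a proper analytic subset of $U$, the product $\det X\det J$ is a non-zero polynomial on the hyperplane $\varepsilon\cdot h=0$.

Since $r_i=(h_i-\tau u_i)/(1-u_i^2)$, we may use $(\gamma,u,\tau,h)$ as coordinates on the space of tents. They range over an open set. Every pair $(\gamma,h)$ occurs, as one sees by taking the $u_i$ small and negative and $\tau$ large. The curved solutions form the smooth hypersurface $\varepsilon(\gamma)\cdot h=0$, $\varepsilon(\gamma)\ne0$, on which projection to $\gamma$ is a submersion. The first two assertions follow by Fubini's theorem.

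At a flat Delaunay tent, $d(\varepsilon\cdot h)=-\sum\ell_{ij}(h)\,d\gamma_{ij}\ne0$, so the solutions again form a smooth hypersurface. By (6), the only relations among the $d\varepsilon_i$ are given by linear vectors, so $d\varepsilon$ has rank $N-3$. For $N\ge5$ this rank is at least two, and $d\varepsilon$ cannot vanish on the tangent hyperplane. Curved solutions, and hence non-singular ones, therefore accumulate there. ∎

Tuckey expected the full system to be ill-conditioned. Theorem 1 shows by how much.

**Theorem 4.** *For solutions near a flat Delaunay tent, $N-3$ eigenvalues of $J$ stay away from zero. The other four are $O(|\varepsilon|^2)$, and the largest of these in magnitude is bounded below by a positive multiple of $|\varepsilon|^2$.*

*Proof.* The flat $\gamma$ form a manifold of dimension $2N-3$, whose codimension $N-3$ equals the rank of $d\varepsilon$. So there is a flat $\gamma^0$ within $O(|\varepsilon|)$ of $\gamma$. Let $w_i=\xi\cdot n_i$ be linear for $\gamma^0$. By (6), $w\cdot\varepsilon=O(|\varepsilon|^2)$.

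Put $v=w$ in (8), and regard the sum as a function of the $w_{ij}$ and the angles $\theta_i$. At $\gamma^0$ it vanishes, as do its derivatives $2\ell_{ij}(w)$ with respect to the $w_{ij}$. Its derivative with respect to each angle is
$$\frac{w_{ij}^2+w_{ik}^2-2w_{ij}w_{ik}\cos\theta_i}{\sin^2\theta_i}=|\xi|^2-w_i^2 .$$
Hence $(M(w)w)_i=-\varepsilon_i(|\xi|^2-w_i^2)+O(|\varepsilon|^2)$. Using (4),
$$w\cdot Xw=h\cdot M(w)w-\sum_i\varepsilon_ih_iw_i^2=-|\xi|^2\,\varepsilon\cdot h+O(|\varepsilon|^2)=O(|\varepsilon|^2).$$

So the block of $J$ on the four gauge directions is $O(|\varepsilon|^2)$. The block on their orthogonal complement is uniformly invertible by Theorem 2(b), and the mixed block is $O(|\varepsilon|)$. The $4\times4$ Schur complement is therefore $O(|\varepsilon|^2)$. Its eigenvalues are the small eigenvalues of $J$, up to factors $1+O(|\varepsilon|)$.

For the lower bound, let $M^0$ be $M(h)$ evaluated at $\gamma^0$. Choose $v$ orthogonal to the linear vectors, with $M^0v$ equal to the component of $\varepsilon$ orthogonal to them. Then $|v|$ is comparable to $|\varepsilon|$, and the $\tau\tau$ entry of the Schur complement is $-v\cdot M^0v+O(|\varepsilon|^3)$.

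By (4), $h\cdot M^0v=O(|\varepsilon|^2)$. But $h\cdot M^0h$ is six times the volume of the polytope, and $M^0$ has only one positive eigenvalue. So, modulo its kernel, $M^0$ is negative definite on the $M^0$-orthogonal complement of $h$. Thus $-v\cdot M^0v$ is at least a positive multiple of $|\varepsilon|^2$. ∎

*Initial Value Problem*

So far $p$ has been treated as given. We now decide which data admit a step of small lapse, and show that such data do arise from a past satisfying the Regge equations at $\lambda$.

Equations (3) and (4) make sense for all real $\tau$. Suppose that for some reference data they hold at $\tau=0$, $t=t^0$, with $X$ and $J$ non-singular. Then
$$\kappa\equiv\varepsilon\cdot X^{-1}\varepsilon=-\det J/\det X\neq0 .$$
For nearby data and small $|\tau|$, equations (3) have a unique solution $t(\tau)$ near $t^0$. Put $C=H(t(0))$. This number depends only on the data, and measures the violation of the discrete Hamiltonian constraint.

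**Theorem 5.** *There is a neighbourhood of $(0,t^0)$ in which the following holds for all data sufficiently close to the reference data.*

(a) *If $\kappa C\ge0$, there is no solution with $\tau>0$.*

(b) *If $\kappa C<0$, there is exactly one. It is non-singular, and $\tau^2\sim-2C/\kappa$ as the data approach the reference data. There is also a past tent on the same base such that the two tents together satisfy all $N+2$ Regge equations at $\lambda$.*

*For every $L$ with $N\ge5$, both cases occur on open sets of data.*

*Proof.* Along $t(\tau)$, equations (9) and (11) give $d\eta/d\tau=-X^{-1}\varepsilon$ and
$$\frac{d}{d\tau}H(t(\tau))=\tau\;\varepsilon\cdot X^{-1}\varepsilon .$$
The factor $\varepsilon\cdot X^{-1}\varepsilon$ stays close to $\kappa$. So $H(t(\tau))$ is strictly monotonic on each side of its extreme value $C$ at $\tau=0$. It has no non-zero root if $\kappa C\ge0$, and one root of each sign if $\kappa C<0$. Integration gives the asymptotic value of $\tau^2$, and $J$ is non-singular by continuity.

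Under $(\tau,t)\to(-\tau,-t)$, the quantity $E_i+p_i$ is odd and $E_0$ is even. By time reflection, a past tent contributes to (3) the same expression $E_i+p_i$, evaluated on its own parameters. The negative root therefore gives a past tent which satisfies its own vertical equation and supplies exactly the term $-p_i$.

Finally, $X$ and $J$ depend only on $(\gamma,h)$. For $N\ge5$, Theorems 2(c) and 3 provide $(\gamma,h)$ with all $h_i>0$, $\varepsilon\cdot h=0$, and $X,J$ non-singular. Take the base with these angles and $s_i=h_i^2$, and put $p=0$, $t^0=0$. These are reference data. For nearby bases with $p=0$ we have $t(0)=0$ and $C=-\sum_i\varepsilon_i\sqrt{s_i}$. Since $\varepsilon\ne0$, this takes both signs as the $s_i$ vary at fixed angles. ∎

That the discrete equations fix the lapse is the premise of consistent discretisation (Gambini and Pullin 2006) and of the pseudo constraints of Bahr and Dittrich (2009). Theorem 5 makes this precise for the tent move, and shows that equality of the numbers of equations and unknowns does not guarantee a nearby solution.

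*Further Comments*

Tuckey suggested that the existence of solutions should be tied to causality and to a Courant limit, a theme taken up by Khavari and Dyer (2008). Our icosahedral examples separate these questions. The regular icosahedron is Delaunay at every lapse, including lapses for which all the diagonal edges are timelike. Jessen's icosahedron is degenerate even when they are all spacelike. So spacelike diagonal edges are neither necessary nor sufficient for the linearised step to be determined up to gauge.

The Delaunay condition is sufficient, and it is easy to monitor, since each $\ell_{ij}(h)$ is affine in $\tau$ at fixed $t$. Circumspheres have appeared in this subject before: Dittrich, Kamiński and Steinhaus (2014) found that the Hessians of the 4–2 and 5–1 moves vanish when the six vertices are cospherical.

Our existence and uniqueness statements are local. We have not solved the initial value problem over a whole closed hypersurface, nor treated null or spacelike vertical edges. Stability over many steps, for which a Courant limit may well be needed, is also outside the scope of these results.

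**References**

Bahr B and Dittrich B 2009 *Class. Quantum Grav.* **26** 225011

Barrett J W, Galassi M, Miller W A, Sorkin R D, Tuckey P A and Williams R M 1997 *Int. J. Theor. Phys.* **36** 815–39

Bobenko A I and Izmestiev I 2008 *Ann. Inst. Fourier* **58** 447–505

Dittrich B and Höhn P A 2010 *Class. Quantum Grav.* **27** 155001

Dittrich B, Kamiński W and Steinhaus S 2014 *Class. Quantum Grav.* **31** 245009

Gambini R and Pullin J 2006 *Int. J. Mod. Phys.* D **15** 1699 (gr-qc/0511096)

Gentle A P and Miller W A 1998 *Class. Quantum Grav.* **15** 389–405

Gluck H 1975 in *Geometric topology* (Lecture Notes in Mathematics **438**) (Berlin: Springer) pp 225–39

Höhn P A 2015 *Phys. Rev.* D **91** 124034

Izmestiev I 2010 *Israel J. Math.* **178** 427–44 (arXiv:0704.0349)

Izmestiev I 2011 arXiv:1105.5066

Jessen B 1967 *Nordisk Mat. Tidskr.* **15** 90–6

Khavari P and Dyer C C 2008 arXiv:0809.1815

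Kolchin E R 1968 *Amer. J. Math.* **90** 1151–64

Lovász L 2001 *J. Combin. Theory* B **82** 223–36

Ostrowski A 1946 *Acta Math.* **78** 315–18

Regge T 1961 *Nuovo Cimento* **19** 558–71

Sorkin R 1975 *Phys. Rev.* D **12** 385–96

Tuckey P A 1993 The construction of Sorkin triangulations, gr-qc/9303011
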